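\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\MCG}{\mathcal{MCG}}
\newcommand{\MM}{\mathcal K}
\newcommand{\CC}{\mathcal C}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fd}{\mathfrak d}
\DeclareMathOperator{\Dv}{Div}
\DeclareMathOperator{\Is}{Iso}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Divergence in mapping class groups: a short proof]
{A short proof of the phase transition for higher dimensional divergence in mapping class groups}
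\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20F65; Secondary 20F69, 57K20}
\keywords{mapping class group, divergence, isoperimetric function, rank}

\begin{abstract}
In this paper we give a short proof of the theorem of Behrstock and Dru\c{t}u that the divergence functions of a mapping class group change behavior at the rank. Below the rank, the bound $\Dv_k\succeq x^{k+2}$ comes from one averaging formula and a comparison of volumes. From the rank on, one elementary argument gives the sharp order $\Dv_k\asymp x^k$ in every genus. No asymptotic cones or currents are used.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we revisit the \emph{higher dimensional divergence functions} of mapping class groups. The $k$--th of these, $\Dv_k$, records the cost of filling a $k$--sphere that has volume of order $r^k$ and lies at distance at least $r$ from some point, when the filling too must keep a distance proportional to $r$ from that point. Brady and Farb introduced such functions for Hadamard manifolds \cite{BF}. Wenger showed that a homological version detects the flat rank of a cocompact $CAT(0)$--space \cite{Wen06}, and a homological version for groups was developed in \cite{ABDDY}.

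Let $S$ be a compact connected orientable surface of genus $g$ with $p$ boundary components, which we treat as punctures. For its mapping class group $\MCG(S)$, the role of the rank is played by $\xi=\xi(S)=3g+p-3$, the largest dimension of a quasi-flat \cite{BM}. We assume throughout that $\xi\geq1$. Behrstock and Dru\c{t}u \cite{BD} found that divergence has a phase transition at this dimension. We prove their theorem in the following form.

\medskip\noindent
{\bf Theorems \ref{thm:above} and \ref{thm:below}.}
{\it The divergence functions of $\MCG(S)$ satisfy $\Dv_k\succeq x^{k+2}$ for $0\leq k<\xi$, and $\Dv_k\asymp x^k$ for $k\geq\xi$. In particular, $\Dv_k(x)=o(x^{k+1})$ for $k\geq \xi$.}
\medskip

Two points in the definition of $\Dv_k$, concerning collapsed simplices and infinite values, need more care than they receive in \cite{BD}. See Definition \ref{def:div} and Remarks \ref{rmk:finite} and \ref{rmk:collapsed}.

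For $k\geq\xi$, the estimate in \cite{BD} is $o(x^{k+1})$ in general, and $x^k$ when $g\leq1$ or $S$ is closed of genus $2$. The former rests on the dimension of asymptotic cones \cite{BM} and on Wenger's compactness argument for currents \cite{Wen11}. The latter rests on Harer's computation of the virtual cohomological dimension \cite{Har}. A linear isoperimetric inequality in every genus is conjectured in \cite{BD}. We claim no priority for that inequality. It can now be obtained from Peteranderl's theorem on $CAT(0)$--spaces of finite asymptotic Nagata dimension \cite{Pet}, which also builds on \cite{Wen11}, together with Petyt's cubical model of $\MCG(S)$ \cite{Pty}.

From \cite{Pet} we take the idea of coarsening a minimal filling at a single large scale $s$ and absorbing the result. We carry it out by counting simplices. A random rounding of the vertices, modelled on the clustering by random shifts in \cite{MPVX}, divides the number of $(k+1)$--simplices by about $s^{k+1}$. Each surviving simplex can be refilled at a cost of about $s^\xi$. These two counts replace the deformation theorem and the compactness argument. Their inputs are two structural facts, neither of which concerns fillings: $\MCG(S)$ has finite Assouad--Nagata dimension \cite{Hum}, and hulls of finite sets in it resemble cube complexes of dimension at most $\xi$ \cite{BHS}.

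For $k<\xi$ we use the same spheres as \cite{BD}, boundaries of cubes in a quasi-flat, and we also project fillings to that quasi-flat. The argument in \cite{BD}, inspired by \cite{LS}, then finds a long connected set in the filling over each cell of a grid, and counts vertices in two separate cases. We instead average the projection over a range of radii. The averaged map shrinks the volume of every relevant simplex by a factor of order $r$, and the bound follows at once. The contraction property behind this goes back to \cite{Beh,BM}; we include a direct proof.

Section \ref{sec:prelim} fixes terminology and states the results that we quote. Section \ref{sec:main} proves the linear isoperimetric inequality and then the two estimates on divergence.

\section{Preliminaries}\label{sec:prelim}

\subsection{General terminology}

We fix an integer $k\geq0$. We write $f_1\preceq f_2$ if $f_1(x)\leq Cf_2(Cx+C)+Cx^k+C$ for some $C$ and all large $x$, and $f_1\asymp f_2$ if also $f_2\preceq f_1$. Thus $f\asymp x^k$ just means $f=O(x^k)$. For numbers, $a\lesssim b$ and $a=O(b)$ mean $a\leq Cb$, where $C$ depends only on $S$, $k$ and the complex $X$ chosen below. We give $\R^m$ the sup norm. Open and closed balls are written $B(x,r)$ and $\bar B(x,r)$.

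\subsection{Combinatorial terminology}

Let $X$ be any $k$--connected, locally finite simplicial complex with a proper cocompact simplicial action of $\MCG(S)$, or of a subgroup of finite index. Distances in a complex are taken between vertices, along the $1$--skeleton.

Chains have integer coefficients, and the \emph{norm} $|w|$ of a chain is the sum of the absolute values of its coefficients. The coefficients of a $0$--cycle are required to sum to zero. A chain $w$ is \emph{minimal} if it has least norm among the chains with boundary $\partial w$.

For $j\leq k$, there are finitely many orbits of $j$--cycles in $X$ with a given bound on norm and diameter. Hence such cycles bound chains of bounded norm at bounded distance from them. Likewise, a simplicial map to $X$ from a $j$--sphere with boundedly many simplices extends to a ball with boundedly many simplices. We call these \emph{local fillings}.

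\subsection{Higher dimensional filling functions}

A \emph{sphere} or \emph{ball} in $X$ is a simplicial map to $X$ from a triangulated sphere or ball. Its \emph{chambers} are the top dimensional simplices of its domain. A chamber is \emph{non-collapsed} if the map is injective on it, and the \emph{volume} is the number of non-collapsed chambers. A ball \emph{avoids} a set if none of its non-collapsed chambers has a vertex mapped into that set.

\begin{defn}\label{def:div}
Fix $A>0$ and $\delta\in(0,1)$. The \emph{isoperimetric function} $\Is_k(r)$ is the supremum, over $k$--spheres $\fh$ of volume at most $Ar^k$, of the least volume of a ball filling $\fh$.

The \emph{divergence} $\Dv_k(r)$ is the supremum, over vertices $c$ and $k$--spheres $\fh$ of volume at most $Ar^k$ with image outside $B(c,r)$, of the least volume of a ball that fills $\fh$ and avoids $B(c,\delta r)$. This least volume is $\infty$ if there is no such ball. For $k=0$ the volume bound is replaced by $\diam\fh\leq Ar$.
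\end{defn}

Our results hold for every $\delta$ and every sufficiently large $A$. The wording in \cite{BD} discards infinite values and does not exempt collapsed chambers from avoidance. We compare the two formulations at the end of the paper.

The next lemma is standard; see \cite{ABDY} for its history.

\begin{lem}\label{lem:hurewicz}
Let $k\geq2$, let $\fh$ be a $k$--sphere in $X$, and let $z$ be the image of its fundamental cycle. If $z=\partial w$, then $\fh$ is filled by a ball of volume $|w|$ whose non-collapsed chambers are mapped to simplices of $w$.
\end{lem}

\begin{proof}
Choose $|w|$ disjoint simplices inside a $(k+1)$--ball, and map them to the simplices of $w$ according to sign and multiplicity. Map the boundary of the ball by $\fh$. Since $X^{(k)}$ is $(k-1)$--connected, the only obstruction to mapping the rest of the ball into $X^{(k)}$ lies in $\pi_k(X^{(k)})=H_k(X^{(k)})$. It equals $z-\partial w=0$. Relative simplicial approximation makes the extension simplicial.
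\end{proof}

\subsection{Mapping class groups and marking complexes}

The marking complex $\MM(S)$ of \cite{MM2} is quasi-isometric to $X$. By a \emph{subsurface} we mean an essential connected subsurface other than a pair of pants, up to isotopy; $S$ itself and non-peripheral annuli are included. The curve graphs $\CC(Y)$ of subsurfaces are uniformly hyperbolic, and that of an annulus is quasi-isometric to $\Z$. Orbits of pseudo-Anosov elements in curve graphs are quasi-geodesics \cite{MM1,MM2}.

There are uniformly Lipschitz projections $\pi_Y\colon\MM(S)\to\CC(Y)$, and we write $\dist_Y$ for the distance between projections. A multicurve \emph{cuts} $Y$ if it has a non-empty projection to $\CC(Y)$. If it is also part of the base of a marking $x$, its projection is uniformly close to $\pi_Y(x)$. We regard each projection as a single vertex, by making a choice. We need three standard facts.

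\begin{itemize}
\item[(M1)] \emph{Distance formula} \cite[Theorem 6.12]{MM2}. For each large enough threshold $T$, the sum of those $\dist_Y(x,y)$ that are at least $T$ agrees with $\dist(x,y)$, up to multiplicative and additive constants depending on $T$.

\item[(M2)] There is a constant $E$ such that, if $\partial Z$ cuts $Y$ and $\dist_Z(x,y)>E$, then every geodesic from $\pi_Y(x)$ to $\pi_Y(y)$ passes within $E$ of $\pi_Y(\partial Z)$. For $Z\subset Y$ this is the bounded geodesic image theorem \cite[Theorem 3.1]{MM2}. Otherwise $Y$ and $Z$ overlap, and Behrstock's inequality \cite[Theorem 4.3]{Beh} places $\pi_Y(\partial Z)$ near an endpoint.

\item[(M3)] \emph{Product regions} \cite[Lemma 2.1]{BM}. Let $\QQ(\Delta)\subset\MM(S)$ be the set of markings whose base contains the multicurve $\Delta$. It is quasi-isometric to the product of the curve graphs of the annuli about $\Delta$ and the marking complexes of the non-pants components of $S\setminus\Delta$. For a subsurface $Y$ of one of these pieces, $\pi_Y$ is read off the corresponding factor, up to bounded error.
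\end{itemize}

We use (M1) only through the following consequence, for at most $k+2$ points $y_i$:
\begin{equation}\label{eq:df}
\begin{gathered}
\text{if }\ \dist_Y(x,x')\lesssim \max_i\dist_Y(x,y_i)+1\ \text{ for all }Y,\\
\text{then }\ \dist(x,x')\lesssim\max_i\dist(x,y_i)+1 .
\end{gathered}
\end{equation}
To see this, sum over $Y$, using a much larger threshold on the left than on the right.

\subsection{Hulls and partitions}

The two results below are used only for $k\geq\xi$. Both are invariant under quasi-isometry, so we state them in $X$.

\begin{thm}[Behrstock--Hagen--Sisto {\cite[Theorem F]{BHS}}]\label{thm:hull}
To each non-empty set $F$ of at most $k+2$ vertices of $X$ one can assign a set of vertices $H(F)\supset F$, increasing with $F$, with $\diam H(F)\lesssim\diam F+1$. The set $H(F)$ is quasi-isometric, with constants independent of $F$, to a $CAT(0)$ cube complex of dimension at most $\xi$.
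\end{thm}

In $\MM(S)$, the hull $H(F)$ consists of the markings that project, in every $\CC(Y)$, within a fixed large distance of a geodesic between two points of $\pi_Y(F)$. Monotonicity is clear, and the diameter bound is a case of \eqref{eq:df}. The cube complex is provided by \cite{BHS}.

\begin{thm}[Hume {\cite[Corollary 2]{Hum}}]\label{thm:nagata}
The group $\MCG(S)$ has finite Assouad--Nagata dimension. That is, there is $N$ such that for every $s\geq1$ the vertices of $X$ can be partitioned into sets of diameter at most $Ns$, with each closed ball of radius $2s$ meeting at most $N$ of them.
\end{thm}

\section{Filling and divergence in mapping class groups}\label{sec:main}

\subsection{Isoperimetry from the rank on}

\begin{thm}\label{thm:iso}
Let $k\geq\xi$. Every minimal $(k+1)$--chain $w$ in $X$ satisfies $|w|\lesssim|\partial w|$. Moreover, $\Is_k\asymp x^k$.
\end{thm}

Let $\Sigma\supset X^{(k+1)}$ be the complex in which \emph{every} set of at most $k+2$ vertices of $X$ spans a simplex. Diameters of its simplices are measured in $X$. Any self-map $q$ of the vertex set induces a chain map $q_*$ of $\Sigma$, which kills the simplices on which $q$ is not injective. The first lemma below passes from $X$ to $\Sigma$, and the second one returns.

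\begin{lem}[Rounding]\label{lem:round}
For every $s\geq1$ and every $(k+1)$--chain $w$ in $X$, there is a self-map $q$ of the vertex set such that $\dist(x,q(x))\lesssim s$ for all $x$, and $|q_*w|\lesssim s^{-k-1}|w|$.
\end{lem}

\begin{proof}
Take the partition of Theorem \ref{thm:nagata}. For each part $U$ fix a vertex $p_U\in U$, and choose numbers $t_U\in[0,s]$ independently and uniformly at random. Put $\ell_U(x)=\dist(x,U)+t_U$. Let $q(x)=p_U$ for the part $U$ that minimizes $\ell_U(x)$, which is almost surely unique. Comparison with the part containing $x$ shows that $\dist(x,U)\leq s$. Hence $\dist(x,q(x))\leq(N+1)s$.

Suppose that the vertices $x_0,\dots,x_{k+1}$ of a simplex of $X$ select distinct parts $U_0,\dots,U_{k+1}$. These all meet $\bar B(x_0,2s)$, so there are at most $N^{k+2}$ possible lists. The functions $\ell_U$ are $1$--Lipschitz, so
$$
\ell_{U_0}(x_0)\leq\ell_{U_i}(x_0)\leq\ell_{U_i}(x_i)+1\leq\ell_{U_0}(x_i)+1\leq\ell_{U_0}(x_0)+2 .
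$$
Given the list and $t_{U_0}$, this confines each of $t_{U_1},\dots,t_{U_{k+1}}$ to an interval of length $2$. So the simplex survives with probability at most $N^{k+2}(2/s)^{k+1}$. The expected value of $|q_*w|$ is therefore $O(s^{-k-1}|w|)$, and some $q$ does at least this well.
\end{proof}

\begin{lem}[Refilling]\label{lem:refill}
There is a chain map $\tau$ from $\Sigma$ to $X$, equal to the identity on $X^{(k+1)}$, such that $|\tau\sigma|\lesssim(\diam\sigma)^{\min(j,\xi)}$ for every $j$--simplex $\sigma$ with $j\geq1$.
\end{lem}

\begin{proof}
We first recall the cone inequality in a $CAT(0)$ cube complex: a cellular cycle $y$ supported in $\bar B(v,\rho)$ bounds a chain of norm at most $\rho|y|$ in that ball. Indeed, work in the convex hull of $v$ and $y$, which is finite. A half-space that is minimal among those missing $v$ is one side of the carrier of its hyperplane. Slide it to the other side, and repeat until only $v$ is left. At each slide a cube of $y$ is fixed, or is killed, or moves one step closer to $v$ while sweeping out a single cube. The swept cubes form the required chain.

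We define $\tau$ by induction on $j$, requiring also that $\tau\sigma$ lie at bounded distance from $H(F)$, where $F$ is the vertex set of $\sigma$. If $\sigma$ is a simplex of $X$, put $\tau\sigma=\sigma$. Otherwise let $s=\diam\sigma$. By induction, $z=\tau(\partial\sigma)$ is a $(j-1)$--cycle in a bounded neighborhood of $H(F)$, and $|z|\lesssim s^{\min(j-1,\xi)}$.

By Theorem \ref{thm:hull}, this neighborhood is uniformly quasi-isometric to a $CAT(0)$ cube complex $\ZZ$ of dimension at most $\xi$ and diameter $O(s)$. Extend the quasi-isometry and a quasi-inverse, one dimension at a time, to chain maps $\Lambda$ into $\ZZ$ and $\Lambda'$ into $X$, up to degree $j$. In the same way construct a chain homotopy $\eta$ in $X$ with $\mathrm{id}-\Lambda'\Lambda=\partial\eta+\eta\partial$ in degrees below $j$. Each step asks to fill a cycle of bounded norm and diameter, which is done by the cone inequality in $\ZZ$ and by local fillings in $X$. So all three maps multiply norms by a bounded factor, and $\Lambda'$ and $\eta$ take values at bounded distance from $H(F)$.

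If $j\leq\xi$, the cone inequality gives a chain $e$ in $\ZZ$ with $\partial e=\Lambda z$ and $|e|\lesssim s|z|\lesssim s^j$. If $j>\xi$, then $\Lambda z=0$, because $\ZZ$ is contractible and has no $j$--cubes; we take $e=0$. In both cases $\tau\sigma=\eta z+\Lambda'e$ has boundary $z$ and satisfies the requirements.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iso}]
Let $z=\partial w$, let $s\geq1$, and take $q$ from Lemma \ref{lem:round}. Order the vertices of $X$, and let $P$ be the usual prism operator,
$$
P[x_0,\dots,x_k]=\sum_{i=0}^k(-1)^i[x_0,\dots,x_i,q(x_i),\dots,q(x_k)]\qquad(x_0<\dots<x_k).
$$
Then $\partial Pz=q_*z-z$. So $q_*w-Pz$ is a chain in $\Sigma$ with boundary $z$, and its simplices have diameter $O(s)$. Its image under $\tau$ is a chain in $X$ with boundary $z$. Since $w$ is minimal and $k\geq\xi$,
$$
|w|\leq|\tau(q_*w-Pz)|\leq Cs^{\xi}\left(s^{-k-1}|w|+|z|\right)\leq\frac Cs|w|+Cs^\xi|z|,
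$$
where $C\geq1$ is independent of $s$ and $w$. Taking $s=2C$ gives $|w|\lesssim|z|$.

For $k\geq2$, the bound on $\Is_k$ follows by Lemma \ref{lem:hurewicz}. If $k=1$, then $\xi=1$ and $X$ is quasi-isometric to a tree. Mapping a loop to the tree and back gives a loop that cancels to a point by backtracking. Local fillings join the two loops by an annulus of linear area. This gives a disk of linear area at bounded distance from the original loop.
\end{proof}

\subsection{Divergence on both sides of the rank}

\begin{thm}\label{thm:above}
If $k\geq\xi$, then $\Dv_k\asymp x^k$.
\end{thm}

\begin{proof}
For $k=1$, use the disk just constructed. For $k\geq2$, let $\fh$ be a sphere of volume at most $Ar^k$ outside $B(c,r)$, and let $w$ be a minimal chain bounded by its cycle $z$. By Theorem \ref{thm:iso}, $|w|\lesssim Ar^k$. By Lemma \ref{lem:hurewicz}, it suffices to show that $w$ misses $B(c,\delta r)$ when $r$ is large. We use the usual growth argument for minimal fillings.

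Let $w_t$ be the part of $w$ formed by the simplices with a vertex in $B(c,t)$. It is minimal, since $w$ is. Its boundary lies in $B(c,t+1)$, and for $t+1\leq r$ this ball meets neither $z$ nor $w-w_{t+1}$. Hence $\partial w_t$ is cancelled by faces of $w_{t+1}-w_t$, and Theorem \ref{thm:iso} gives
$$
|w_t|\lesssim|\partial w_t|\leq(k+2)\left(|w_{t+1}|-|w_t|\right).
$$
So $|w_{t+1}|\geq\lambda|w_t|$ for a fixed $\lambda>1$. If $w_{\delta r}\neq0$, then $|w|\geq\lambda^{(1-\delta)r-1}$, which is impossible for large $r$.
\end{proof}

\begin{thm}\label{thm:below}
If $0\leq k<\xi$, then $\Dv_k\succeq x^{k+2}$.
\end{thm}

Put $m=k+1\leq\xi$. The proof uses an $m$--dimensional quasi-flat and a projection to it. Far from the quasi-flat, some coordinate of the projection is almost constant on a large ball.

\begin{prop}\label{prop:flat}
There are Lipschitz maps $u\colon\Z^m\to X^{(0)}$ and $\phi=(\phi_1,\dots,\phi_m)\colon X^{(0)}\to\Z^m$, and a constant $K$, with the following properties.
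\begin{enumerate}
\item $\|\phi(u(a))-a\|\leq K$ for all $a\in\Z^m$.
\item If $R\geq1$ and $\dist(x,u(\phi(x)))>KR$, then for some $i$ we have $|\phi_i(y)-\phi_i(x)|\leq K$ for all $y\in\bar B(x,R)$.
\end{enumerate}
\end{prop}

\begin{proof}
The statement is invariant under quasi-isometry, so we prove it in $\MM(S)$. Cut $S$ successively along curves $\alpha_1,\dots,\alpha_k$, each of which is non-separating or cuts off a pair of pants in what remains. This leaves pairs of pants and one component $W$ of complexity $\xi-k\geq1$. Let $W_i$ be the annulus about $\alpha_i$ for $i\leq k$, and let $W_m=W$.

Define $u\colon\Z^m\to\QQ(\{\alpha_1,\dots,\alpha_k\})$ factor by factor, using (M3). For $i\leq k$ take a quasi-isometry $\Z\to\CC(W_i)$, and in $\MM(W)$ take an orbit of a pseudo-Anosov element. Then $u$ is Lipschitz, and there are quasi-geodesics $\gamma_i\colon\Z\to\CC(W_i)$ such that $\pi_{W_i}(u(a))$ is uniformly close to $\gamma_i(a_i)$. Moreover,
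\begin{equation}\label{eq:cobounded}
\dist_Y(u(a),u(b))=O(1)\quad\text{for all $a,b$ and all proper subsurfaces $Y$ of $W$}.
\end{equation}
Indeed, only the last coordinate matters, and $\gamma_m$ comes close to $\partial Y$ only within a parameter interval of bounded length. Within that interval use the Lipschitz bound. On either side of it use (M2) and the stability of quasi-geodesics.

Let $\phi_i(x)$ be an integer $n$ for which $\gamma_i(n)$ is nearest to $\pi_{W_i}(x)$. By hyperbolicity, $\phi$ is Lipschitz and (1) holds.

Write $\bar x=u(\phi(x))$. If $|\phi_i(x)-\phi_i(y)|$ is large, hyperbolicity also shows that the broken geodesic in $\CC(W_i)$ through the projections of $x,\bar x,\bar y,y$ is a geodesic up to bounded additive error, and its middle segment is long. So there is $K_0$ such that $|\phi_i(x)-\phi_i(y)|>K_0$ implies:
\begin{itemize}
\item[(a)] $\dist_{W_i}(x,y)>\dist_{W_i}(x,\bar x)+E$;
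\item[(b)] the first and last segments are more than $2E$ apart.
\end{itemize}

Suppose that for every $i$ there is $y_i\in\bar B(x,R)$ with $|\phi_i(x)-\phi_i(y_i)|>K_0$. We claim that
$$
\dist_Y(x,\bar x)\leq\max_i\dist_Y(x,y_i)+O(1)\quad\text{for every subsurface }Y.
$$
There are three possibilities for $Y$.
\begin{itemize}
\item $Y=W_i$ for some $i$. The claim follows from (a).
\item Some $\alpha_i$ cuts $Y$. By (a), $\dist_{W_i}(x,y_i)>E$, so (M2) gives $\dist_Y(x,\alpha_i)\leq\dist_Y(x,y_i)+E$. This suffices, since $\alpha_i$ is a base curve of $\bar x$.
\item $Y$ is a proper subsurface of $W$. By (b), $\pi_W(\partial Y)$ is not within $E$ of both segments. So (M2) gives $\dist_Y(x,\bar x)\leq E$ or $\dist_Y(y_m,\bar y_m)\leq E$. In the second case, apply the triangle inequality along $x,y_m,\bar y_m,\bar x$ and use \eqref{eq:cobounded}.
\end{itemize}
The claim and \eqref{eq:df} give $\dist(x,\bar x)\lesssim R$. This proves (2) for large $K\geq K_0$.
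\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:below}]
By local fillings, extend $u$ to a simplicial map $\R^m\to X$, with each unit cube divided into boundedly many simplices. Extend $\phi$ affinely over simplices, so that $\phi\circ u$ is still at bounded distance from the identity. Let $c=u(0)$.

As $\phi$ is Lipschitz, there is $L\geq1$ such that, for $r\geq1$, the map $u$ sends $\{\|a\|\geq Lr\}$ outside $B(c,r)$. Let $\fh$ be the restriction of $u$ to the boundary of $[-n,n]^m$, where $n=\lceil Lr\rceil$. It has volume $O(r^k)$ and diameter $O(r)$, so it qualifies in Definition \ref{def:div} when $A$ is large. Let $\fd$ be any ball that fills $\fh$ and avoids $B(c,\delta r)$.

Put $R=\lfloor\varepsilon r\rfloor$, where $\varepsilon>0$ is small in terms of $\delta$ and the constants above, and $r$ is large. Define $f=(f_1,\dots,f_m)\colon X\to\R^m$ on vertices by
$$
f_i(x)=\frac1R\sum_{t=0}^{R-1}\ \max_{\bar B(x,t)}\phi_i ,
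$$
and extend it affinely. Then $\|f-\phi\|\lesssim R$. If $x$ and $y$ are adjacent, then $\bar B(y,t)\subset\bar B(x,t+1)$, and the sum telescopes:
\begin{equation}\label{eq:telescope}
f_i(y)-f_i(x)\leq\frac1R\Big(\max_{\bar B(x,R)}\phi_i-\phi_i(x)\Big).
\end{equation}
In particular, each $f_i$ varies by $O(1)$ on each simplex.

Let $\Pi=[-R,R]^m$. The map $f\circ\fh$ moves points by $O(R)$, and $n\geq r$. So for small $\varepsilon$ it is homotopic, in the complement of $\Pi$, to the inclusion of $\partial[-n,n]^m$. Therefore $f\circ\fd$ covers $\Pi$. The images of the collapsed chambers have Lebesgue measure zero.

Now let $\sigma\subset X$ be the image of a non-collapsed chamber such that $f(\sigma)$ meets $\Pi$, and let $x$ be a vertex of $\sigma$. Then $\|\phi(x)\|\lesssim R$, so $\dist(c,u(\phi(x)))\lesssim R$, whereas $\dist(c,x)\geq\delta r$. For small $\varepsilon$ it follows that $\dist(x,u(\phi(x)))>K(R+1)$. By Proposition \ref{prop:flat}, some $\phi_i$ varies by at most $2K$ on $\bar B(x,R+1)$. By \eqref{eq:telescope}, $f_i$ then varies by at most $2K/R$ on $\sigma$.

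Thus $f(\sigma)$ lies in a box with one side $O(1/R)$ and all other sides $O(1)$. Comparing measures, we get $(2R)^m\lesssim\vol(\fd)/R$, that is,
\[
\lfloor\varepsilon r\rfloor^{k+2}=R^{m+1}\lesssim\vol(\fd).\qedhere
\]
\end{proof}

We end by comparing Definition \ref{def:div} with the wording in \cite{BD}. Nothing above depends on these remarks.

\begin{rmk}[Infinite values]\label{rmk:finite}
Let $d\geq\xi$ be the virtual cohomological dimension of $\MCG(S)$. The group is $(d-2)$--connected at infinity \cite{Har,Mih}, and the sphere $\fh$ in the last proof slides to infinity along $u$ without entering $B(c,r)$. So for $k\leq d-2$ it bounds a ball whose whole image lies outside $B(c,\delta r)$. In this range Theorem \ref{thm:below} also holds with the wording of \cite{BD}.

The one remaining case is $k=\xi-1=d-1$, which occurs when $g\leq1$ or $S$ is closed of genus $2$. Here $X$ can be taken contractible of dimension $k+1$. Filling chains are then unique, and for large $r$ the sphere $\fh$ has no avoiding filling at all. So in this case the lower bound, both here and in \cite{BD}, has to count the value $\infty$. For instance, when $X$ is a tree and $k=0$, the finite values are only $O(r)$.
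\end{rmk}

\begin{rmk}[Collapsed chambers]\label{rmk:collapsed}
Theorem \ref{thm:above} makes no claim about the position of the collapsed chambers of a filling. In general they cannot be kept outside $B(c,\delta r)$. Let $S$ be the sphere with six holes, so that $\xi=d=3$, and take $X$ contractible of dimension $3$. Let $X'$ be the subcomplex spanned by the vertices outside $B(c,\delta r)$. By uniqueness of filling chains, the $2$--sphere $\fh$ above has infinite order in $H_2(X')$ for large $r$. Composing it with the Hopf map gives a $3$--sphere of volume zero. A null-homotopy of this sphere in $X'$ would extend $\fh$ to a map $\mathbb{CP}^2\to X'$. Cup squares rule this out, because $H^4(X';\mathbb Q)=0$.

In \cite{BD}, the upper bounds on $\Dv_k$ are deduced from those on $\Is_k$ by quoting a general comparison from \cite{BD2}, whose hypothesis is that $\Is_k(x)\leq\varepsilon x^{k+1}$ for a small $\varepsilon$ and large $x$. Theorem \ref{thm:iso} supplies this hypothesis, with the sharp bound, for every surface. We have argued directly instead of quoting that comparison.
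\end{rmk}

\end{document}
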